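\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\h}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\sdaha}{\ddot{\mathfrak H}^-}
\newcommand{\dahc}{\ddot{\mathfrak H}^{\mathfrak c}}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spin double affine Hecke algebras beyond classical types]
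{Rational spin double affine Hecke algebras\\ beyond the classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khongsap and Wang attached rational spin double affine Hecke algebras
(sDaHa) and double affine Hecke-Clifford algebras (DaHCa) to the classical
Weyl groups. We determine the finite Coxeter groups to which their PBW
theorem extends. A type-free PBW criterion produces such algebras in types
$G_2$ and $F_4$ and in all dihedral types, and it adds a parameter in the
classical types. In types $E_6$, $E_7$, $E_8$, $H_3$ and $H_4$ only
degenerate algebras exist, even when the anticommuting generators are
replaced by any number of generators with arbitrary straightening
relations. We also rule out an analog of the Cherednik parameter $t$, and
we show that the classical commutation relations are essentially unique in
large rank.
\end{abstract}

\maketitle
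\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The rational Cherednik algebra of Etingof and Ginzburg \cite{EG} is defined
for every finite reflection group $W$. Its spin counterpart was found by
Wang \cite{W} for the symmetric group, and by Khongsap and Wang \cite{KW2}
for the classical Weyl groups. The main theorem of \cite{KW2} is the PBW
decomposition
\begin{align*}
\dahc_W&\cong \C[x_1,\dots,x_n]\otimes(\Cl_n\rtimes\C W)\otimes
  \C[y_1,\dots,y_n],\\
\sdaha_W&\cong \Cl[\xi_1,\dots,\xi_n]\otimes\C W^-\otimes
  \C[y_1,\dots,y_n]
\end{align*}
of the DaHCa and the sDaHa in types $A$, $B$ and $D$, the two algebras being
related by $\dahc_W\cong\Cl_n\otimes\sdaha_W$. Here $\Cl_n$ is a Clifford
algebra, $\C W^-$ is the spin group algebra, and the $\xi_i$ anticommute.

Two questions are left open in \cite[\S1.4]{KW2}. Does the construction
extend to the exceptional Weyl groups? Does it admit a further parameter,
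like the parameter $t$ of \cite{EG}? We answer both questions, for all
finite Coxeter groups.

\subsection{}
A negative answer is of interest only if it covers a wide class of
algebras. Let $\h$ be the reflection representation, let $T$ be the set of
reflections, and let $\al_s$ be a unit root for $s\in T$. By a \emph{spin
double} we mean an algebra with a triangular decomposition
$A\otimes\C W^-\otimes S(\h)$, where $A$ is generated by a
finite-dimensional $W$-stable subspace $U$ with $[\h,U]\subset\C W^-$. Its
commutators necessarily have the form
\begin{equation}\label{eq:comm}
[y,\xi]=\la_y(\xi)+\sum_{s\in T}\ph_s(\xi)\,(\al_s,y)\,t_s
\qquad(y\in\h,\ \xi\in U)
\end{equation}
with $\la_y,\ph_s\in U^*$, where $t_s\in\C W^-$ lifts $s$. We call the spin
double \emph{degenerate} if $s\mapsto\ph_s$ is constant on conjugacy
classes.

We say that a spin double is \emph{of polynomial type} if it has at least
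as many quadratic relations as a polynomial ring, once the generators that
commute with $\h$ are discarded (Definition~\ref{def:poly}). This holds
whenever $A$ has straightening relations. It also holds if $A$ has the
Hilbert series of a polynomial ring and no nonzero element of $U$ commutes
with $\h$. Neither $\dim U$ nor the action of $W$ on $U$ is prescribed.

\begin{theorem}\label{th:main}
An irreducible finite Coxeter group $W$ of rank at least $2$ has a
nondegenerate spin double of polynomial type if and only if it is not of
type $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$. More precisely:
\begin{enumerate}
\item Let $W$ be of type $A_{n-1}$, $B_n$, $D_n$, $F_4$ (with $n=4$) or
$I_2(k)$ (with $n=2$). There is a family of spin doubles with
$A=\Cl[\xi_1,\dots,\xi_n]$, having one parameter for each conjugacy class
of reflections. If the parameters are nonzero, then the spin double is
nondegenerate, every $\ph_s$ is nonzero, and no nonzero element of $U$
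commutes with $\h$.
\item Let $W$ be of type $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$. In a spin
double of polynomial type, either $[\h,U]\subset\C$, or there is a single
$\ph\in U^*$ such that $[y,\xi]=\ph(\xi)\sum_{s\in T}(\al_s,y)\,t_s$.
\end{enumerate}
\end{theorem}

Thus the exceptional Weyl groups that carry a nondegenerate sDaHa are
exactly $G_2=I_2(6)$ and $F_4$.

\subsection{}
Part (1) comes from a necessary and sufficient PBW criterion
(Theorem~\ref{th:PBW}), whose proof treats all types at once. The point is
that $W$ need not act faithfully on the $\xi_i$. In types $B_n$ and $D_n$
it already acts through $S_n$, and in type $F_4$ we let it act through
$S_3\times S_3$. The new algebras have Dunkl operator representations, are
module-finite over their centers, and have Hecke-Clifford versions. The
criterion also allows the deformed relations
$\xi_i\xi_j+\xi_j\xi_i=\nu$, which do not appear in \cite{KW2}.

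Part (2) rests on a trace inequality (Lemma~\ref{lem:trace}), and its
consequence for the DaHCa is Corollary~\ref{cor:HC}. The same circle of
ideas gives two more results. Theorem~\ref{th:t} shows that the scalar term
$\la$ in \eqref{eq:comm}, which is the analog of $t$, cannot coexist with
the parameter $u$ of \cite{KW2}. Theorem~\ref{th:rigid} shows that, in the
classical types with $n\ge9$, the commutation relations of \cite{KW2} are
the only ones up to degenerate terms. We do not classify the nondegenerate
spin doubles of smaller rank. Some condition on the size of $A$ is needed
in Theorem~\ref{th:main}, since for every $W$ one can take $A$ to be a free
algebra (Remark~\ref{rem:free}).

\subsection{}
The trigonometric and odd variants of the sDaHa in \cite{Kh,KW4} are again
confined to the classical types. Bazlov and Berenstein \cite{BB2} recovered
the sDaHa of type $A$ as a cocycle twist, and proposed treating the groups
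$G(m,p,n)$ in the same way. Spin doubles are a twisted form of their
braided doubles \cite{BB1}, and from \cite{BB1} we borrow the method of
constructing a free double first and then dividing by an ideal.
Anticommuting sums of generators indexed by reflections go back to the flat
connections of Majid \cite{Ma} and of Kirillov and Maeno \cite{KM}. General
PBW conditions for deformations of skew polynomial rings crossed with a
group, or a twisted group algebra, are given in \cite{LS,Na}, and
Theorem~\ref{th:PBW} can be viewed as an explicit solution of such
conditions.

Our numerical condition is modeled on that of Gra\~na, Heckenberger and
Vendramin \cite{GHV}, who classify Nichols algebras with many quadratic
relations by counting Hurwitz orbits. We have to deal with arbitrary
submodules of the permutation module on $T$. These are in general not
braided subspaces, and the trace inequality takes the place of the orbit
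count.

\subsection{}
Section~\ref{sec:spin} fixes notation for spin Weyl groups and derives the
basic identities in a spin double. Section~\ref{sec:sdaha} contains the
Dunkl operators, the PBW criterion and the proof of
Theorem~\ref{th:main}(1). The Hecke-Clifford versions are described in
Section~\ref{sec:dahc}. In Section~\ref{sec:poly} we prove
Theorem~\ref{th:main}(2) and the other results on spin doubles of
polynomial type. The proofs of two lemmas from that section are deferred to
the Appendix.

\section{The spin Weyl groups and spin doubles}\label{sec:spin}

\subsection{The spin group algebra}
Let $\h$ be the complexification of a Euclidean space, with bilinear form
$(-,-)$, and let $W$ be a finite group generated by reflections of that
space. Until Section~\ref{sec:poly} we do not assume that $\h$ is
irreducible. All roots are taken to have length one. The reflection in a
root $\al$ is $s_\al$, and for each $s\in T$ we fix a root $\al_s$.

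Let $\Cl$ be the Clifford superalgebra with odd generators $c_v$
$(v\in\h)$ and relations $c_v^2=(v,v)$. It is a central simple
superalgebra. Hence, if $E$ is a $\Cl$-superbimodule and $E'$ is the
supercentralizer of $\Cl$ in $E$, then multiplication gives a bijection
\begin{equation}\label{eq:central}
E'\otimes\Cl\stackrel{\simeq}{\longrightarrow}E.
\end{equation}
We set $\C W^-=(\Cl\rtimes\C W)'$, so that
$\Cl\rtimes\C W=\Cl\otimes\C W^-$. The odd elements
$t_\al=\sqrt{-1}\,c_\al s_\al$ lie in $\C W^-$. Conjugating $t_\beta$ by
$s_\al=-\sqrt{-1}\,c_\al t_\al$ gives the last of the relations
\begin{equation}\label{eq:t}
t_\al^2=1,\qquad t_{-\al}=-t_\al,\qquad
t_\al t_\beta t_\al=-t_{s_\al\beta}.
\end{equation}
By \eqref{eq:central} each space $(\Cl w)'$ is a line. It is spanned by a
product $t_w$ of elements $t_\al$, and we take $t_1=1$ and $t_s=t_{\al_s}$.
The $t_w$ form a basis of $\C W^-$. This is the spin group algebra of
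\cite{KW1,KW2}, identified with its image under the isomorphism $\Psi$ of
those papers.

\subsection{Spin doubles}
\begin{definition}
A \emph{spin double} of $W$ is an algebra $H$ with subalgebras $A$,
$\C W^-$ and $S(\h)$ such that:
\begin{enumerate}
\item multiplication $A\otimes\C W^-\otimes S(\h)\to H$ is bijective;
\item $t_\al y=s_\al(y)t_\al$ for all roots $\al$ and all $y\in\h$;
\item $A$ is generated by a given finite-dimensional subspace $U$ with
$U\cap\C=0$, $t_\al Ut_\al=U$ and $[\h,U]\subset\C W^-$.
\end{enumerate}
\end{definition}

Conjugation by the $t_w$ is an action of $W$ on $U$. Twisting it by the
sign character, we obtain a representation $\si$ with
\begin{equation}\label{eq:sigma}
t_\al\xi=-\si_{s_\al}(\xi)\,t_\al\qquad(\xi\in U).
\end{equation}
The contragredient action on $U^*$ is also written $\si$. Let
$R\subset U\otimes U$ be the space of tensors whose product lies in $\C+U$.
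We regard its elements as bilinear forms on $U^*$.

\begin{lemma}\label{lem:basic}
In a spin double, \eqref{eq:comm} holds for unique $\la_y,\ph_s\in U^*$,
with $\la_y$ linear in $y$. They satisfy
\begin{equation}\label{eq:equiv}
\si_w\ph_s=\ph_{wsw^{-1}},\qquad \si_w\la_y=\sgn(w)\,\la_{wy}.
\end{equation}
For all $r\in R$ and $\psi\in U^*$ we have
\begin{equation}\label{eq:constraint}
r(\la_y,\psi)=-r(\psi,\la_y),\qquad r(\psi,\ph_s)=r(\ph_s,\si_s\psi).
\end{equation}
\end{lemma}

\begin{proof}
Write $[y,\xi]=\sum_w\kappa_w(y,\xi)t_w$. Since $[y,t_w]=(y-wy)t_w$, the
identity $[y,[y',\xi]]=[y',[y,\xi]]$ gives
$$\kappa_w(y',\xi)(y-wy)=\kappa_w(y,\xi)(y'-wy').$$
If $w\ne1$ and $\kappa_w\neq0$, then $1-w$ has rank one. So $w$ is a
reflection $s$, and $\kappa_s(-,\xi)$ is a multiple of $(\al_s,-)$. This
proves \eqref{eq:comm}. Conjugating \eqref{eq:comm} by $t_\beta$ and using
\eqref{eq:t} gives \eqref{eq:equiv}. The Leibniz rule gives
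\begin{equation}\label{eq:leibniz}
[y,\xi\xi']=\la_y(\xi)\xi'+\la_y(\xi')\xi
+\sum_{s}(\al_s,y)\bigl(\ph_s(\xi')\xi-\ph_s(\xi)\si_s\xi'\bigr)t_s .
\end{equation}
For $r\in R$, the commutator of $y$ with the product of $r$ therefore lies
in $U\cdot\C W^-$. It also lies in $\C W^-$, so it is zero. Applying $\psi$
to the coefficients of $1$ and of $t_s$ gives \eqref{eq:constraint}.
\end{proof}

\section{Rational spin double affine Hecke algebras (sDaHa)}
\label{sec:sdaha}

\subsection{The algebras $\sdaha_W$}
Let $U=\C\xi_1\oplus\dots\oplus\C\xi_l$ with $l\ge2$. Let $\si$ be a
representation of $W$ on $U$ that permutes the lines $\C\xi_i$. Let $\nu$
be a $\si$-invariant symmetric bilinear form on $U$, and put
$\nu_{ij}=\nu(\xi_i,\xi_j)$.

\begin{definition}
For a bilinear map $\kappa:\h\times U\to\C W^-$, let
$\sdaha_W=\sdaha_W(\si,\kappa,\nu)$ be the algebra generated by $U$,
$\C W^-$ and $S(\h)$ with the relations $t_\al y=s_\al(y)t_\al$,
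\eqref{eq:sigma}, and
$$\xi_i\xi_j+\xi_j\xi_i=\nu_{ij}\quad(i\ne j),\qquad
[y,\xi]=\kappa(y,\xi).$$
It is a superalgebra in which $\h$ is even and $U$ is odd, provided that
$\kappa$ takes odd values.
\end{definition}

A family $(\ph_s)_{s\in T}$ in $U^*$ is \emph{equivariant} if
$\si_w\ph_s=\ph_{wsw^{-1}}$ for all $w$ and $s$. It is \emph{admissible} if
in addition the following holds for every $s$ with $\ph_s\ne0$ and
$\si_s\ne1$: the map $\si_s$ interchanges two lines $\C\xi_p$ and
$\C\xi_q$, and $\si_s\xi_i=\xi_i$ and $\ph_s(\xi_i)=0$ for $i\neq p,q$.

\begin{theorem}\label{th:PBW}
Let $y_1,\dots,y_n$ be a basis of $\h$. The elements $\xi^at_wy^b$, with
$a\in\Z_+^l$, $w\in W$ and $b\in\Z_+^n$, form a basis of $\sdaha_W$ if and
only if
\begin{equation}\label{eq:kappa}
\kappa(y,\xi)=\sum_{s\in T}\ph_s(\xi)\,(\al_s,y)\,t_s
\end{equation}
for an admissible family $(\ph_s)$.
\end{theorem}

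\subsection{The Dunkl operators}
We first leave out the relations among the $\xi_i$. Let $(U,\si)$ be any
finite-dimensional $W$-module and $(\ph_s)$ any equivariant family. Let
$\C\langle U\rangle$ be the free algebra, and let
$D=\C\langle U\rangle\rtimes\C W^-$ be defined by \eqref{eq:sigma}. Let
$\widehat H$ be generated by $D$ and $S(\h)$ with the relations
$t_\al y=s_\al(y)t_\al$ and $[y,\xi]=\kappa(y,\xi)$, where $\kappa$ is
given by \eqref{eq:kappa}. For $f\in S(\h)$ put
$\Delta_\al f=(f-s_\al f)/\al$.

\begin{proposition}\label{prop:dunkl}
Let $L$ be a $D$-module. Then $\widehat H$ acts on $S(\h)\otimes L$ as
follows: $y$ acts by multiplication, $t_w$ acts by $w\otimes t_w$, and
\begin{equation}\label{eq:dunkl}
\xi\circ(f\otimes v)=f\otimes\xi v
-\frac12\sum_{s\in T}\ph_s(\xi)\,\Delta_{\al_s}f\otimes t_sv .
\end{equation}
Moreover, multiplication $S(\h)\otimes D\to\widehat H$ is bijective.
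\end{proposition}

\begin{proof}
The operator $\theta_s=\Delta_{\al_s}\otimes t_s$ does not depend on the
sign of $\al_s$. By \eqref{eq:t}, conjugation by $s_\beta\otimes t_\beta$
sends $\theta_s$ to $-\theta_{s_\beta ss_\beta}$. Together with
equivariance this gives \eqref{eq:sigma}. The commutator relation follows
from $y\Delta_\al f-\Delta_\al(yf)=-2(\al,y)s_\al f$.

The multiplication map is onto by the defining relations. For $L=D$, the
element $fd$ with $f\in S(\h)$ and $d\in D$ sends $1\otimes1$ to
$f\otimes d$. So the map is injective.
\end{proof}

\begin{remark}\label{rem:free}
Filter $\widehat H$ by the total degree in $U$ and $\h$. A dimension count
in each filtered piece shows that
$\C\langle U\rangle\otimes\C W^-\otimes S(\h)\to\widehat H$ is bijective
as well. Taking for $U$ the space of functions on $T$, and for $\ph_s$ the
evaluation at $s$, we get a nondegenerate spin double for every irreducible
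$W$ of rank at least $2$.
\end{remark}

\subsection{The PBW basis for $\sdaha_W$}
\begin{proof}[Proof of Theorem~\ref{th:PBW}]
Let $(\ph_s)$ be equivariant and fix $s$. Write $f_i=\ph_s(\xi_i)$ and
$v_i=\xi_i-\si_s\xi_i$. We claim that the admissibility condition for $s$
is equivalent to
\begin{equation}\label{eq:fv}
f_iv_j+f_jv_i=0\qquad(i\ne j).
\end{equation}
Both hold if $\ph_s=0$ or $\si_s=1$, so assume otherwise. Recall that
$\si_s\ph_s=\ph_s$.

Suppose that the admissibility condition holds, with $\si_s\xi_p=a\xi_q$.
Then $f_p=af_q$ and $v_p=-av_q$, while $f_i=0$ and $v_i=0$ for $i\ne p,q$.
So \eqref{eq:fv} holds.

Conversely, assume \eqref{eq:fv}, and say $f_1\ne0$. Then
$v_j=-(f_j/f_1)v_1$ for $j\ne1$. Hence $v_1\ne0$, and $f_jf_k=0$ for
distinct $j,k\ne1$. If $f_j=0$ for all $j\ne1$, then $\si_s$ fixes these
$\xi_j$ and $\si_s\xi_1=-\xi_1$, contrary to $\si_s\ph_s=\ph_s$. So exactly
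one more $f_j$ is nonzero, say $f_2$, and $\si_s$ fixes $\xi_j$ for
$j\ge3$. As $v_1$ and $v_2$ are nonzero and proportional, $\si_s$ is not
diagonal. So it interchanges $\C\xi_1$ and $\C\xi_2$. This proves the
claim.

Now suppose that the given monomials form a basis. Then $\sdaha_W$ is a
spin double, and $\xi_i\otimes\xi_j+\xi_j\otimes\xi_i\in R$ for $i\ne j$.
Apply Lemma~\ref{lem:basic} to these tensors. The first identity in
\eqref{eq:constraint} gives $\la_y(\xi_i)\xi_j+\la_y(\xi_j)\xi_i=0$, so
$\la=0$. The second is \eqref{eq:fv}. Thus $\kappa$ has the required form.

Finally let $(\ph_s)$ be admissible. Let $J\subset\C\langle U\rangle$ be
the span of the elements $\xi_i\xi_j+\xi_j\xi_i-\nu_{ij}$ with $i\neq j$.
It is stable under conjugation by the $t_\al$. By \eqref{eq:leibniz} and
\eqref{eq:fv}, it commutes with $\h$ in $\widehat H$. So the ideal of
$\widehat H$ generated by $J$ is $S(\h)\otimes DJD$, and
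Proposition~\ref{prop:dunkl} gives
$$\sdaha_W\cong S(\h)\otimes(A_\nu\rtimes\C W^-),\qquad
A_\nu=\C\langle U\rangle/(J).$$
The $\xi_i^2$ are central in $A_\nu$. Thus $A_\nu$ is the Clifford algebra,
over a polynomial ring $\C[X_1,\dots,X_l]$, of the symmetric matrix with
diagonal entries $X_i=\xi_i^2$ and other entries $\nu_{ij}/2$. It has the
basis $\{\xi^a\}$, so the $y^b\xi^at_w$ form a basis of $\sdaha_W$. The
elements $\xi^at_wy^b$ of degree at most $d$ span the same space as the
$y^b\xi^at_w$ of degree at most $d$, and they are equally many. So they too
form a basis.
\end{proof}

From now on $(\ph_s)$ is admissible whenever we write $\sdaha_W$. If $L$ is
a module over $A_\nu\rtimes\C W^-$, then $J$ kills $S(\h)\otimes L$, so
\eqref{eq:dunkl} defines an $\sdaha_W$-module. For $\nu=0$ we may take any
$\C W^-$-module $L$ with $UL=0$. We then get anticommuting analogs of the
operators of Dunkl \cite{Du}.

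\subsection{The algebras $\sdaha_W$ of classical, $F_4$ and dihedral type}
\label{subsec:examples}

\subsubsection{Types $A_{n-1}$, $B_n$ and $D_n$}
Let $s_{ij}$, $\ov s_{ij}$ and $\tau_i$ be the reflections in $e_i-e_j$,
$e_i+e_j$ and $e_i$, when they belong to $W$. Let $W$ permute
$\xi_1,\dots,\xi_n$ through its quotient $S_n$, and put
\begin{equation}\label{eq:classical}
\ph_{s_{ij}}(\xi_k)=\ph_{\ov s_{ij}}(\xi_k)
=\sqrt2\,u\,(\delta_{ik}+\delta_{jk}),\qquad
\ph_{\tau_i}(\xi_k)=v\,\delta_{ik}.
\end{equation}
This family is admissible. The elements $[i,j]$, $\ov{[i,j]}$ and
$\ov{[i]}$ of \cite{KW2} are the $t_\al$ for $\al=(e_i-e_j)/\sqrt2$,
$(e_i+e_j)/\sqrt2$ and $e_i$. So for $\h=\C^n$ and $\nu=0$ we recover the
sDaHa of \cite{KW2} and its PBW theorem. We may also take all $\nu_{ij}$
equal to an arbitrary constant.

\subsubsection{Type $F_4$}
Let $s_1,s_2$ be the long and $s_3,s_4$ the short simple reflections, and
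let $\omega=e^{2\pi\sqrt{-1}/3}$. Take $l=4$. For a cube root of unity $a$,
let $\rho(a)$ send $\xi_1\mapsto a\xi_2$ and $\xi_2\mapsto a^{-1}\xi_1$ and
fix $\xi_3,\xi_4$. Define $\rho'(a)$ in the same way with the two pairs
exchanged. The assignment
$$s_1\mapsto\rho(1),\quad s_2\mapsto\rho(\omega),\quad
s_3\mapsto\rho'(1),\quad s_4\mapsto\rho'(\omega)$$
respects the Coxeter relations, so it defines $\si$. Since
$\rho(b)\rho(a)\rho(b)=\rho(b^2a^{-1})$, a long reflection $s$ acts by some
$\rho(a_s)$. Likewise a short reflection $s$ acts by some $\rho'(a_s)$. We
impose the relations
\begin{align*}
[y,\xi_1]&=u\sum_{s\text{ long}}a_s^{-1}(\al_s,y)\,t_s,&
[y,\xi_2]&=u\sum_{s\text{ long}}a_s\,(\al_s,y)\,t_s,\\
[y,\xi_3]&=v\sum_{s\text{ short}}a_s^{-1}(\al_s,y)\,t_s,&
[y,\xi_4]&=v\sum_{s\text{ short}}a_s\,(\al_s,y)\,t_s.
\end{align*}
Let us check equivariance. If $s$ and $s'$ are long, with $a_s=a$ and
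$a_{s'}=b$, then
$$\ph_{s'ss'}(\si_{s'}\xi_1)=b\cdot ub^2a^{-1}=ua^{-1},\qquad
\ph_{s'ss'}(\si_{s'}\xi_2)=b^{-1}\cdot ub^{-2}a=ua .$$
If $s$ is long and $s'$ is short, then $a_{s'ss'}=a_s$ and $\si_{s'}$ fixes
$\xi_1,\xi_2$. The other cases are symmetric. The remaining admissibility
condition is clear. The constants $\nu_{12}$ and $\nu_{34}$ may be
arbitrary, with the other $\nu_{ij}$ equal to zero.

\subsubsection{Type $I_2(k)$, including $G_2$}
Let $k\ge3$ and $\zeta=e^{2\pi\sqrt{-1}/k}$. Label the reflections $r_j$,
$j\in\Z/k$, so that $r_ir_jr_i=r_{2i-j}$. Choose constants $u_j$ with
$u_{j+2}=u_j$, that is, one for each conjugacy class. Take $l=2$ and put
$$\si_{r_j}\xi_1=\zeta^{2j}\xi_2,\quad\si_{r_j}\xi_2=\zeta^{-2j}\xi_1,
\qquad
\ph_{r_j}(\xi_1)=u_j\zeta^{j},\quad\ph_{r_j}(\xi_2)=u_j\zeta^{-j}.$$
Then $\si$ is a representation, and
$\ph_{r_{2i-j}}(\si_{r_i}\xi_1)=\zeta^{2i}u_j\zeta^{j-2i}=\ph_{r_j}(\xi_1)$.
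The same holds for $\xi_2$, so the family is admissible. The constant
$\nu_{12}$ may be arbitrary.

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Take $\nu=0$ in the three families above and apply Theorem~\ref{th:PBW}.
When the parameters are nonzero, the formulas show that the $\ph_s$ are
nonzero, span $U^*$, and are not constant on conjugacy classes. These spin
doubles are of polynomial type by Lemma~\ref{lem:poly}(2) below.
\end{proof}

\subsection{The even center for $\sdaha_W$}
\begin{proposition}
The subalgebras $S(\h)^W$ and $\C[\xi_1^2,\dots,\xi_l^2]^W$ are central in
$\sdaha_W$. Hence $\sdaha_W$ is module-finite over its even center.
\end{proposition}

\begin{proof}
Induction on the degree of $f\in S(\h)$ gives
$[f,\xi]=\frac12\sum_s\ph_s(\xi)\Delta_{\al_s}(f)\,t_s$. So $S(\h)^W$ is
central.

For $g\in A_\nu$ we have $[y,g]=\sum_s(\al_s,y)\,\partial_s(g)\,t_s$ with
$\partial_s(g)\in A_\nu$. Here
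$\partial_s(gg')=\partial_s(g)s(g')+g\,\partial_s(g')$, where
$s(g')=t_sg't_s$. Let $g$ be a $W$-invariant polynomial in the
$X_i=\xi_i^2$. It commutes with $A_\nu$ and $\C W^-$, and we must show that
$\partial_s(g)=0$.

We have $\partial_s(X_i)=\ph_s(\xi_i)(\xi_i-\si_s\xi_i)$, which settles the
cases $\ph_s=0$ and $\si_s=1$. In the remaining case $s(X_p)\ne X_p$ for
some $p$. Applying $\partial_s$ to $gX_p=X_pg$ gives
$$\partial_s(g)\,(X_p-s(X_p))=\partial_s(X_p)\,(g-s(g))=0 .$$
As $A_\nu$ is free over $\C[X_1,\dots,X_l]$, we get $\partial_s(g)=0$. The
last assertion follows from Theorem~\ref{th:PBW}.
\end{proof}

\section{Rational double affine Hecke-Clifford algebras (DaHCa)}
\label{sec:dahc}

Suppose that $l=n=\dim\h$ and $\nu=0$. This covers the three families of
Section~\ref{subsec:examples}, with $\h=\C^n$ in type $A_{n-1}$. Let
$c_1,\dots,c_n\in\Cl$ correspond to an orthonormal basis of $\h$. Following
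the isomorphism $\Phi$ of \cite{KW2}, we define
$$\dahc_W=\Cl\otimes\sdaha_W,\qquad x_i=\sqrt{-2}\,c_i\xi_i,$$
where the tensor product is that of superalgebras.

\begin{theorem}
The $x_i$ commute with each other, and multiplication gives a bijection
$$\C[x_1,\dots,x_n]\otimes(\Cl\rtimes\C W)\otimes S(\h)
\stackrel{\simeq}{\longrightarrow}\dahc_W .$$
We have $yc_j=c_jy$, $wyw^{-1}=w(y)$, $x_ic_j=(-1)^{\delta_{ij}}c_jx_i$,
and
\begin{align*}
wx_iw^{-1}&=a\,w(c_i)\,c_j\,x_j\qquad\text{if }\si_w\xi_i=a\xi_j,\\
[y,x_i]&=-\sqrt2\sum_{s\in T}\ph_s(\xi_i)\,(\al_s,y)\,c_i\,c_{\al_s}\,s .
\end{align*}
\end{theorem}

\begin{proof}
For $i\ne j$ we have $[x_i,x_j]=2c_ic_j(\xi_i\xi_j+\xi_j\xi_i)=0$. Since
$x^a\Cl=\xi^a\Cl$ and $\Cl\otimes\C W^-=\Cl\rtimes\C W$, the decomposition
follows from Theorem~\ref{th:PBW}. From $s_\al=-\sqrt{-1}\,c_\al t_\al$ and
\eqref{eq:sigma} we get $w\xi w^{-1}=\si_w\xi$. The relations now follow by
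substitution.
\end{proof}

In the classical types, with the standard basis, $w(c_i)c_j=\pm1$ and these
are the relations of \cite{KW2}. For $G_2$ and $F_4$ the conjugates of the
$x_i$ have coefficients in $\Cl$. This is why no orthonormal basis
preserved by $W$ up to sign is needed.

\section{Spin doubles of polynomial type}\label{sec:poly}

In this section $W$ is irreducible and $\h$ is its reflection
representation.

\subsection{The definition and first properties}
Given a spin double, let $U_0=\{\xi\in U\mid[\h,\xi]=0\}$. Put
$\ov U=U/U_0$ and $m=\dim\ov U$, and let $\ov R$ be the image of $R$ in
$\ov U\otimes\ov U$. The dual space $M=\ov U^{\,*}$ is spanned by the
$\la_y$ and the $\ph_s$.

\begin{definition}\label{def:poly}
A spin double is \emph{of polynomial type} if $\dim\ov R\ge\binom m2$.
\end{definition}

We say that $A$ \emph{has straightening relations} if $U$ has a basis
$\xi_1,\dots,\xi_l$ with the following property. For $j>i$, the product
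$\xi_j\xi_i$ is congruent modulo $\C+U$ to a linear combination of products
$\xi_a\xi_b$ with $(a,b)<(j,i)$ in the lexicographic order.

\begin{lemma}\label{lem:poly}
A spin double with $\dim U=l$ is of polynomial type in each of the
following cases:
\begin{enumerate}
\item $U_0=0$ and $\dim(\C+U+U^2)\le\binom{l+2}2$;
\item $A$ has straightening relations.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $\dim R\ge l^2-\binom{l+1}2=\binom l2$. In case (2), let $I$
be the set of $i$ such that the image $\ov\xi_i\in\ov U$ is not in the span
of $\ov\xi_1,\dots,\ov\xi_{i-1}$. The $\ov\xi_i$ with $i\in I$ form a basis
of $\ov U$, and each $\ov\xi_a$ is a combination of those with $i\le a$.
For $j>i$ in $I$, the straightening relation for $\xi_j\xi_i$ thus gives an
element of $\ov R$ with leading term $\ov\xi_j\otimes\ov\xi_i$. These
$\binom m2$ elements are linearly independent.
\end{proof}

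Let $B$ be the quotient of $M\otimes M$ by the relations
\begin{equation}\label{eq:B}
\la_y\psi=-\psi\la_y,\qquad\psi\ph_s=\ph_s\,\si_s(\psi)
\qquad(\psi\in M),
\end{equation}
where we write tensors as products. By Lemma~\ref{lem:basic} we have
$\ov R\subset B^*$. So a spin double of polynomial type has
$\dim B\ge\binom m2$.

\begin{lemma}\label{lem:normal}
Let $M_1\subset M_2$ be $W$-submodules of $M$, of dimensions $m_1$ and
$m_2$, such that $M_2$ is spanned by $M_1$ and some of the $\ph_s$. Then
in $B$ we have
$$\dim M_2M_2\le\dim M_1M_1+\tbinom{m_2+1}2-\tbinom{m_1+1}2 .$$
\end{lemma}

\begin{proof}
Choose $\psi_1,\dots,\psi_d$ among the $\ph_s$ which extend a basis of
$M_1$ to a basis of $M_2$. By \eqref{eq:B} we have
$\psi_iM_2=M_2\psi_i$. Let $J_i=\sum_{j\le i}\psi_jM_2$. Then
$\psi_i\psi_j\in J_{i-1}$ for $j<i$, so $\dim J_i/J_{i-1}\le m_2-i+1$.
Finally, $M_2M_2=J_d+M_1M_1$.
\end{proof}

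\subsection{The scalar term}
If $W$ is of type $A_1$, or $I_2(k)$ with $k$ odd, then $\C W^-\cong\C W$
and the usual rational Cherednik algebra is a spin double. In every other
type, each reflection commutes with some other reflection. Indeed, for
$I_2(k)$ with $k$ even, $-s$ is a reflection. In rank at least $3$, every
reflection is conjugate to a simple one whose node is not adjacent to all
the other nodes.

\begin{lemma}\label{lem:split}
Assume that $W$ is not of type $A_1$ or $I_2(k)$ with $k$ odd, and that
$\la\ne0$. Let $M_0=\{\la_y\mid y\in\h\}$, and let $M'$ be the span of the
$\ph_s$. Then $y\mapsto\la_y$ is injective and $M=M_0\oplus M'$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and the irreducibility of $\h$, the map $\la$ is
injective and $M_0\cong\h\otimes\sgn$. If $M_0\cap M'\ne0$, then $M_0$ is a
constituent of the permutation module on $T$. So it contains a nonzero
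vector $\la_y$ fixed by the centralizer of some reflection $s$. If
$s'\ne s$ is a reflection commuting with $s$, then $sy=s'y=-y$. This is
impossible.
\end{proof}

\begin{theorem}\label{th:t}
Assume that $W$ is not of type $A_1$ or $I_2(k)$ with $k$ odd. In a spin
double of polynomial type with $\la\ne0$, all the $\ph_s$ vanish, except
possibly those of the sign changes in type $B_n$. If $A$ has straightening
relations, then there is no exception.
\end{theorem}

\begin{proof}
Let $n=\dim\h$ and $m'=\dim M'$, so that $m=n+m'$. Suppose that
$T'=\{s\mid\ph_s\neq0\}$ is not empty. Let $e$ be the dimension of the span
of the tensors $\al_s\otimes\ph_s$ in $\h\otimes M'$.

Choose a basis $\ph_{s_1},\dots,\ph_{s_{m'}}$ of $M'$. The tensors
$\al_{s_j}\otimes\ph_{s_j}$ are linearly independent, so $e\ge m'$. If
$s\in T'$ is not one of the $s_j$, then $\al_s\otimes\ph_s$ is not in their
span, because $\al_s$ is proportional to no $\al_{s_j}$. So $e=m'$ forces
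the $\ph_s$ with $s\in T'$ to be a basis of $M'$.

The map $\si_s$ fixes $\la_{\al_s}$. By \eqref{eq:B}, this element both
commutes and anticommutes with $\ph_s$, so $\la_{\al_s}\ph_s=0$. Using
\eqref{eq:B} and Lemma~\ref{lem:normal}, we obtain
\begin{align*}
\tbinom m2\le\dim\ov R\le\dim B
&\le\tbinom n2+(nm'-e)+\dim M'M'\\
&\le\tbinom n2+nm'-m'+\tbinom{m'+1}2=\tbinom m2 .
\end{align*}
Equality holds throughout. So $e=m'=|T'|$ and
$\dim M'M'=\binom{m'+1}2$.

The product $\ph_{s'}\ph_s$ is constant on the orbits of the \emph{Hurwitz
move}
$$(s',s)\longmapsto(s,ss's),$$
and the size of the orbit of $(s',s)$ is the order of $ss'$. Hence there
are at least $\binom{m'+1}2$ orbits on $T'\times T'$, which is possible
only if the elements of $T'$ commute with each other. Their roots then form
an orthonormal basis of $\h$ which $W$ permutes up to sign. So $W$ is of
type $B_n$ and $T'$ is the set of sign changes.

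In this case fix $s\in T'$. Let $\xi\in\ov U$ be the vector on which
$\ph_s$ is $1$, and on which $M_0$ and the other $\ph_{s'}$ vanish. Then
$\si_s\xi=\xi$, so $\xi\otimes\xi\in B^*=\ov R$. If $A$ has straightening
relations, then the $\binom m2$ elements found in the proof of
Lemma~\ref{lem:poly} form a basis of $\ov R$. So every nonzero element of
$\ov R$ has a leading term $\ov\xi_j\otimes\ov\xi_i$ with $j>i$. The
leading term of $\xi\otimes\xi$ is not of this form, a contradiction.
\end{proof}

\subsection{The types $E$ and $H$}
Let $\C^T$ be the $W$-module of functions on $T$. For a submodule
$F\subset\C^T$, let $\Hur(F)$ be the space of those elements of
$F\otimes F\subset\C^{T\times T}$ which are invariant under the Hurwitz
move. If $\la=0$, then sending $\xi$ to the function $s\mapsto\ph_s(\xi)$
embeds $\ov U$ in $\C^T$, and $B^*=\Hur(\ov U)$.

In types $A$, $D$, $E$ and $H$, all reflections are conjugate, and the
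product of two distinct reflections has order $2$, $3$ or $5$. Put $N=|T|$,
and let $n_k$ be the number of $s'\in T$ such that $ss'$ has order $k$, for
a fixed $s\in T$. Put $b=1/3$ if $n_5=0$, and $b=3/5$ otherwise. The next
two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:trace}
Let $W$ be of type $A$, $D$, $E$ or $H$, and let $F\subset\C^T$ be a
submodule of dimension $m$. Then
$$\dim\Hur(F)\le\binom m2+\frac m2\left(2+b-
\Bigl(\frac{n_3}3+\frac{3n_5}5+b\Bigr)\frac mN\right).$$
\end{lemma}

\begin{lemma}\label{lem:H3}
Let $W$ be of type $H_3$, and let $F\subset\C^T$ be a submodule of
dimension $m=4$ or $5$. Then $\dim\Hur(F)<\binom m2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
If $\la\ne0$, then $[\h,U]\subset\C$ by Theorem~\ref{th:t}. So assume that
$\la=0$. Then $\dim\Hur(\ov U)\ge\binom m2$, and Lemma~\ref{lem:trace}
gives
$$m\le\frac{(2+b)N}{n_3/3+3n_5/5+b}.$$
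The integer part of this bound is listed in Table~1.

\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|c|l|}\hline
$W$&$N$&$n_3$&$n_5$&bound for $m$&constituents of $\C^T$\\\hline
$E_6$&36&20&0&12&$1,\ 15,\ 20$\\
$E_7$&63&32&0&13&$1,\ 27,\ 35$\\
$E_8$&120&56&0&14&$1,\ 35,\ 84$\\
$H_3$&15&4&8&5&$1,\ 4,\ 5,\ 5$\\
$H_4$&60&20&24&7&$1,\ 9,\ 9,\ 16,\ 25$\\\hline
\end{tabular}

\smallskip
TABLE 1: Numerical data in types $E$ and $H$
\medskip
\end{center}

The last column gives the dimensions of the irreducible constituents. It is
standard, and can be seen as follows. In type $E$ the centralizer of a
reflection has three orbits on $T$, so there are three constituents. One
consists of the constants, and another of the functions
$s\mapsto q(\al_s)$ with $q$ a traceless quadratic form. Let $\mathfrak A_5$
be the alternating group. In type $H_3$ we have
$W=\mathfrak A_5\times\{\pm1\}$, and $\C^T$ is the permutation module on
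the involutions of $\mathfrak A_5$. In type $H_4$ the roots form the binary
icosahedral group. This identifies $T$ with $\mathfrak A_5$, on which the
rotation subgroup of $W$ acts by left and right multiplication.

Except in type $H_3$, every nontrivial constituent has dimension greater
than the bound. In type $H_3$ the cases $m=4$ and $m=5$ are excluded by
Lemma~\ref{lem:H3}. So $\ov U$ consists of constant functions, which means
that $\ph_s$ does not depend on $s$.
\end{proof}

\begin{remark}
Both alternatives in Theorem~\ref{th:main}(2) occur. The first occurs for
the Weyl algebra of $\h$ crossed with $\C W^-$, and the second for $\si=1$
in Theorem~\ref{th:PBW}. The five groups in question have Schur multiplier
of order $2$ \cite{IY}, so there is no other nontrivial cocycle to
consider.
\end{remark}

\subsection{The DaHCa in types $E$ and $H$}
\begin{corollary}\label{cor:HC}
Let $W$ be of type $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$, and put
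$K=\Cl\rtimes\C W$. Let $\mathcal H$ be a superalgebra with a triangular
decomposition
$$\mathcal H\cong\C[x_1,\dots,x_l]\otimes K\otimes S(\h),$$
where the $x_i$ and $\h$ are even. Let $X$ be the span of the $x_i$.
Suppose that $\h$ commutes with $\Cl$, that $wyw^{-1}=w(y)$, and that
$KX\subset XK$ and $[\h,X]\subset K$. Suppose also that either
$l\le\dim\h$, or no nonzero element of $X\Cl$ commutes with $\h$. Then
either $[\h,X]\subset\Cl$, or there are $a_i\in\Cl$ such that
$$[y,x_i]=a_i\sum_{s\in T}(\al_s,y)\,t_s .$$
\end{corollary}

\begin{proof}
Let $E=X\Cl$. For $e=\sum_we_ww$ with $e_w\in E$, we have
$[y,e]\equiv\sum_we_ww\,(w^{-1}y-y)$ modulo $K$. So
$E=\{e\in XK\mid[\h,e]\subset K\}$. It follows that $E$ is a $\Cl$-bimodule
which is stable under conjugation by $W$.

Let $U=E'$, and let $A$ be the algebra generated by $U$. By
\eqref{eq:central}, $U^d\otimes\Cl\cong E^d=X^d\Cl$ for all $d$. Hence $A$
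has the Hilbert series of $\C[x_1,\dots,x_l]$, and the supercentralizer
$\mathcal H'\cong A\otimes\C W^-\otimes S(\h)$ is a spin double. Since
$X\subset U\Cl$, it suffices to show that $\mathcal H'$ satisfies the
conclusion of Theorem~\ref{th:main}(2).

If no nonzero element of $E$ commutes with $\h$, this follows from
Lemma~\ref{lem:poly}(1). Let $l\le\dim\h$. If $\la\ne0$, then $M'=0$ by
Lemma~\ref{lem:split}. If $\la=0$, then $\ov U$ consists of constants by
the last column of Table~1.
\end{proof}

\subsection{Uniqueness in the classical types}
\begin{theorem}\label{th:rigid}
Let $W$ be of type $A_{n-1}$, $B_n$ or $D_n$ with $n\ge9$. Consider a spin
double of polynomial type with $\la=0$. Then there are $u,v\in\C$ and a
$W$-map $\iota:U\to\C\xi_1\oplus\dots\oplus\C\xi_n$ such that, for every
$\xi\in U$, the function
$$s\longmapsto\ph_s(\xi)-\ph_s^{u,v}(\iota\xi)$$
is constant on conjugacy classes. Here $\ph^{u,v}$ is the family
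\eqref{eq:classical}.
\end{theorem}

\begin{proof}
Let $T_1$ be the set of reflections other than the $\tau_i$. It is the set
of reflections of a group of type $A_{n-1}$ or $D_n$, and for that group
$$c:=\frac{n_3+1}{N}\ge\frac{4n-7}{n(n-1)} .$$
Let $F\subset\C^{T_1}$ be the restriction of $\ov U$, and let
$m_1=\dim F$, so that $m-m_1\le n$. Let $M_1=F^*$ be the span of the
$\ph_s$ with $s\in T_1$. Then $\dim M_1M_1\le\dim\Hur(F)$.
Lemmas~\ref{lem:normal} and \ref{lem:trace} give
$$\tbinom m2\le\tbinom{m_1}2-\tfrac{m_1}6(cm_1-7)
+\tbinom{m+1}2-\tbinom{m_1+1}2 ,$$
and therefore $m_1(cm_1-7)\le6n$. If $m_1\ge n(n-3)/2$, then $m_1\ge3n$ and
$cm_1>10$, which is impossible.

The constituents of $\C^{T_1}$ have dimensions $1$, $n-1$, $n(n-3)/2$ and,
in type $D_n$, also $n(n-1)/2$. Only the first two can occur in $F$. So
every element of $\ov U$ has the form
$$s_{ij},\ov s_{ij}\longmapsto p_i+p_j,\qquad\tau_i\longmapsto q_i$$
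for some $p,q\in\C^n$, where $q$ is present only in type $B_n$. Let $V$ be
the standard $(n-1)$-dimensional $S_n$-module. If $V$ occurs at most once
in $\ov U$, the theorem follows from Schur's lemma.

Suppose that $V$ occurs twice, so that $W$ is of type $B_n$. We view the
coordinates $p_i$ and $q_i$ as elements spanning $M$. By \eqref{eq:B}, each
$q_i$ commutes with $M$, and $p_k$ commutes with $p_i+p_j$ for distinct
$i,j,k$. So $B$ is a quotient of $S^2M$. By \eqref{eq:B} again,
$(p_i+p_j)(q_i-q_j)=0$ in $B$. Restriction to $V\oplus V\subset\ov U$ gives
a map
$$S^2M\longrightarrow V^*\otimes V^*\longrightarrow\Lambda^2V^* .$$
It sends $(p_i+p_j)(q_i-q_j)$ to $-2\epsilon_i\wedge\epsilon_j$, where the
$\epsilon_i$ are the coordinate functions on $V$. Hence
$$\dim B\le\tbinom{m+1}2-\tbinom{n-1}2<\tbinom m2,$$
because $m\le2n<\binom{n-1}2$. This is a contradiction.
\end{proof}

\section{Appendix: proofs of two lemmas}

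\subsection{Proof of Lemma~\ref{lem:trace}}
Give $\C^T$ its standard Hermitian form, and let $P$ be the matrix of the
orthogonal projection onto $F$. It is invariant under $W$. So every
diagonal entry equals $p=m/N$, and $\sum_{s,s'}|P(s,s')|^2=m$. Let $\Pi$ be
the orthogonal projection of $\C^{T\times T}$ onto the functions invariant
under the Hurwitz move. The operator $(P\otimes P)\Pi(P\otimes P)$ is
positive semidefinite, and it is the identity on $\Hur(F)$. Hence
$$\dim\Hur(F)\le\tr\bigl((P\otimes P)\Pi\bigr).$$

For a pair $(s',s)$, let $k=k(s',s)$ be the order of $ss'$, and put
$s_j=(ss')^js'$ for $j\in\Z/k$. Thus $s_0=s'$ and $s_1=s$, and the orbit of
the pair is $\{(s_j,s_{j+1})\}$. Since $\Pi$ averages over orbits,
$$\tr\bigl((P\otimes P)\Pi\bigr)=\sum_{s',s}\frac1k\sum_{j\in\Z/k}
P(s_0,s_j)\,P(s_1,s_{j+1}).$$
We claim that $P(s_1,s_{j+1})=P(s_j,s_0)$. This is clear for $k\le2$. For
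odd $k$, conjugate by $s_i$, where $2i=j+1$. So the term with index $j$
equals $|P(s',s_j)|^2$.

Now fix $s'$, a prime $k$, and $j\not\equiv0\pmod k$. The map
$s\mapsto s_j$ permutes the reflections $s$ with $k(s',s)=k$. Therefore
$$\tr\bigl((P\otimes P)\Pi\bigr)=\sum_{s',s}
\left(\frac{p^2}k+\Bigl(1-\frac1k\Bigr)|P(s',s)|^2\right).$$
On the other hand, $\binom m2=\frac12\sum_{s',s}\bigl(p^2-|P(s',s)|^2\bigr)$.
Subtracting, we obtain
$$\dim\Hur(F)-\binom m2\le\sum_{s',s}\left(\Bigl(\frac1k-\frac12\Bigr)p^2
+\Bigl(\frac32-\frac1k\Bigr)|P(s',s)|^2\right).$$
The pairs with $s=s'$ contribute $Np^2$. For the other pairs we have
$\frac32-\frac1k\le1+\frac b2$, and the sum of their $|P(s',s)|^2$ is
$m-Np^2$. So the right side is at most
$$Np^2-\frac{Np^2}2\Bigl(\frac{n_3}3+\frac{3n_5}5\Bigr)
+\Bigl(1+\frac b2\Bigr)(m-Np^2).$$
Substituting $Np^2=m^2/N$ gives the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:H3}}
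The group $W$ acts on $M=F^*$ through $\mathfrak A_5$, and we identify the
reflections with the involutions of $\mathfrak A_5$. The module $M$ is
irreducible of dimension $4$, or the permutation module on five points, or
irreducible of dimension $5$. It is spanned by the evaluations $\ph_s$.

The space $\Hur(F)$ consists of the bilinear forms $r$ on $M$ with
$r(\psi,\ph_s)=r(\ph_s,\si_s\psi)$. Taking $\psi$ to be an eigenvector of
$\si_s$, we find that $\Hur(F)=R^+\oplus R^-$, where:
\begin{itemize}
\item $R^+$ consists of the symmetric forms with $r(\ph_s,\psi)=0$ whenever
$\si_s\psi=-\psi$;
\item $R^-$ consists of the alternating forms with $r(\ph_s,\psi)=0$
whenever $\si_s\psi=\psi$.
\end{itemize}

Let $G=\{1,g_1,g_2,g_3\}$ be one of the five Klein four-subgroups of
$\mathfrak A_5$. For each of the three modules, the character shows that
$$M=M^G\oplus L_1\oplus L_2\oplus L_3,$$
where $L_i$ is a line on which $g_i$ acts by $1$ and the other two
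involutions act by $-1$. The nonzero vectors $\ph_i=\ph_{g_i}$ lie in
$M^G$. They are permuted cyclically by the normalizer of $G$, which is
isomorphic to $\mathfrak A_4$.

\smallskip
(i) Suppose that $\ph_1,\ph_2,\ph_3$ are proportional. The same then holds
for all five subgroups. For $r\in R^-$, the functional $r(\ph_1,-)$
vanishes on $M^G$ and on each $L_i$. So every $\ph_s$ lies in the radical
of $r$, and $R^-=0$.

For $r\in R^+$, each $r(\ph_s,-)$ vanishes on a $3$-dimensional subspace
which does not depend on $r$. Write $r$ as a symmetric matrix in a basis
chosen among the $\ph_s$. If its first $j-1$ rows vanish, then its $j$-th
row lies in a space of dimension at most $\min(m-3,\,m-j+1)$. Summing over
$j$, we get $\dim R^+\le4<6$ for $m=4$, and $\dim R^+\le9<10$ for $m=5$.

\smallskip
(ii) Otherwise any two of the $\ph_i$ are linearly independent. For the
first two modules the normalizer of $G$ acts trivially on $M^G$. So $M$ is
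irreducible of dimension $5$, and any two of the $\ph_i$ span $M^G$.

Every form in $R^-$ vanishes on $M^G\times M^G$. So $R^-$ is a proper
submodule of the $10$-dimensional module $\Lambda^2M^*$. The latter has no
trivial constituent, since the invariant form on $M$ is symmetric. Hence
$\dim R^-\le7$.

Every $r\in R^+$ satisfies $r(M^G,L_i)=0$ for all $i$. Using the invariant
form, identify $r$ with a self-adjoint operator on $M$. Then $r$ commutes
with the projection $e_G$ onto $M^G$, for each of the five subgroups $G$.
Let $Z$ be the commutant of these five projections. It is closed under
Hermitian adjoints, hence semisimple, and it is normalized by
$\mathfrak A_5$. As $M$ is irreducible, $\mathfrak A_5$ permutes the
$Z$-isotypic components of $M$ transitively. So there are five of them or
just one.

If there are five, they are lines, and $M^G$ is the sum of two of them.
Then $\mathfrak A_4$ preserves a two-element subset in the transitive
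action of $\mathfrak A_5$ on five points, which is false. So $Z$ is a
matrix algebra of size $1$ or $5$. The size is $1$, because $e_G$ is not a
scalar. Hence $\dim R^+\le1$, and $\dim\Hur(F)\le8<10$. \qed

\begin{thebibliography}{GHV}

\bibitem[BB1]{BB1} Y.~Bazlov and A.~Berenstein,
{\em Braided doubles and rational Cherednik algebras},
Adv. Math. {\bf 220} (2009), 1466--1530.

\bibitem[BB2]{BB2} Y.~Bazlov and A.~Berenstein,
{\em Cocycle twists and extensions of braided doubles},
arXiv:1211.5279.

\bibitem[Du]{Du} C.~Dunkl,
{\em Differential-difference operators associated to reflection groups},
Trans. Amer. Math. Soc. {\bf 311} (1989), 167--183.

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg,
{\em Symplectic reflection algebras, Calogero-Moser space, and deformed
Harish-Chandra homomorphism}, Invent. Math. {\bf 147} (2002), 243--348.

\bibitem[GHV]{GHV} M.~Gra\~na, I.~Heckenberger and L.~Vendramin,
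{\em Nichols algebras of group type with many quadratic relations},
arXiv:1004.3723.

\bibitem[IY]{IY} S.~Ihara and T.~Yokonuma,
{\em On the second cohomology groups (Schur-multipliers) of finite
reflection groups}, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 11} (1965),
155--171.

\bibitem[Kh]{Kh} T.~Khongsap,
{\em Hecke-Clifford algebras and spin Hecke algebras III: the trigonometric
type}, arXiv:0808.2951.

\bibitem[KW1]{KW1} T.~Khongsap and W.~Wang,
{\em Hecke-Clifford algebras and spin Hecke algebras I: the classical
affine type}, arXiv:0704.0201.

\bibitem[KW2]{KW2} T.~Khongsap and W.~Wang,
{\em Hecke-Clifford algebras and spin Hecke algebras II: the rational
double affine type}, Pacific J. Math. {\bf 238} (2008), 73--103,
arXiv:0710.5877.

\bibitem[KW4]{KW4} T.~Khongsap and W.~Wang,
{\em Hecke-Clifford algebras and spin Hecke algebras IV: odd double affine
type}, SIGMA {\bf 5} (2009), 012.

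\bibitem[KM]{KM} A.~N.~Kirillov and T.~Maeno,
{\em Exterior differential algebras and flat connections on Weyl groups},
arXiv:math/0407291.

\bibitem[LS]{LS} V.~Levandovskyy and A.~V.~Shepler,
{\em Quantum Drinfeld Hecke algebras}, arXiv:1111.4975.

\bibitem[Ma]{Ma} S.~Majid,
{\em Noncommutative differentials and Yang-Mills on permutation groups
$S_N$}, in: Hopf algebras in noncommutative geometry and physics,
Dekker, 2005.

\bibitem[Na]{Na} D.~Naidu,
{\em Twisted quantum Drinfeld Hecke algebras}, arXiv:1208.1671.

\bibitem[W]{W} W.~Wang,
{\em Double affine Hecke algebras for the spin symmetric group},
arXiv:math/0608074.

\end{thebibliography}

\end{document}
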